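# Homogenization of the stochastic six vertex model: ergodic weights, arbitrary boundary data, and a rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drillick and Lin proved a strong law of large numbers for the stochastic six vertex model with periodic weights and step boundary data. We extend it to all stationary ergodic weights. If no vertex has both weights equal to one, we prove more: almost surely, and simultaneously for all boundary data, the height function on $[0,n]^2$ is within $o(n)$ of the viscosity solution of a deterministic, possibly nonconvex, Hamilton–Jacobi equation. This extra hypothesis cannot be dropped. For periodic weights satisfying it, the error is $O((n\log n)^{3/4})$.

## 1. Introduction

### 1.1 The model

Let $Q=[0,\infty)^2$ and $Q_n=[0,n]^2$. For a rectangle $R$, or for $R=Q$, let $\partial R$ denote the union of its **west and south sides only**. We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the Euclidean norm.

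A function is *admissible* if it is nonincreasing in $x$, nondecreasing in $y$, and 1-Lipschitz in each variable. On $\partial R$, this is required along each side. Admissible functions, and differences of two of them, are 1-Lipschitz for $|\cdot|$. The *slope* of $u$ is $(-u_x,u_y)$. The plane of slope $p=(\sigma,\tau)$ is
$$\ell_p(x,y)=\tau y-\sigma x .$$

A *height function* is an integer-valued admissible function on lattice points. We extend it by bilinear interpolation, which preserves admissibility. The edges leaving $v=(x,y)$ to the north and east have occupation numbers
$$N(v)=h(x-1,y)-h(x,y),\qquad E(v)=h(x,y)-h(x,y-1).$$
The inputs at $v$ are $W(v)=E(x-1,y)$ and $S(v)=N(x,y-1)$.

Each $v\in\mathbb Z^2$ carries weights $b_1(v),b_2(v)\in[0,1]$. Given the weights, let the *coins* $\chi_i(v)$ be independent Bernoulli variables with means $b_i(v)$, and write $\omega$ for the coin field. The vertex rule is
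$$
(N,E)=\begin{cases}(W,S)&\text{if }W=S,\\ (\chi_1,1-\chi_1)&\text{if }(W,S)=(0,1),\\ (1-\chi_2,\chi_2)&\text{if }(W,S)=(1,0).\end{cases}\tag{1.1}
$$
A *surface* on a lattice rectangle $R$, or on $R=Q$, is a height function obeying (1.1) at every lattice point of $R\setminus\partial R$. Surfaces are on $Q$ unless stated otherwise.

Every height function on $\partial R$ extends to exactly one surface. Its law, given the weights, is the stochastic six vertex model with that boundary data. Using the same coins for all boundary data is the usual *basic coupling*. The step surface has boundary data $h^{\rm step}(x,0)=0$ and $h^{\rm step}(0,y)=y$.

The map (1.1) is order preserving. Hence the coupling is *attractive*: if the edge occupations of two surfaces are ordered along $\partial R$, they are ordered everywhere.

We use two hypotheses.

- **(E)** The field $(b_1(v),b_2(v))_{v\in\mathbb Z^2}$ is stationary and ergodic under the action of $\mathbb Z^2$.
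- **(ND)** $\mathbb P(b_1(0)=b_2(0)=1)=0$.

Periodic weights satisfy (E) after a uniform random shift. Each shift has positive probability, so almost sure statements also hold for the unshifted weights. Hypothesis (E) also allows, for example, quasiperiodic weights with a uniform random phase, and random weights that are constant along columns.

### 1.2 Previous results

For constant weights $0<b_1<b_2<1$, Borodin, Corwin and Gorin [11] found the limit shape for step data. Aggarwal [2] proved the limit shape for arbitrary initial data on a cylinder, with convergence in probability. Later work gives tail bounds and large deviations [13, 14, 17], and convergence to the directed landscape and the KPZ fixed point [3, 4]. These results all concern constant weights.

For general inhomogeneous weights, the best result we know is that of Drillick and Lin [15]. For periodic weights, they show that $h^{\rm step}(nz)/n$ converges almost surely to a deterministic Lipschitz function. They give no rate, and they pose almost sure convergence for general initial data as an open question.

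For continuous-time attractive particle systems, Bahadoran, Guiol, Ravishankar and Saada proved hydrodynamic limits without explicit invariant measures [7], almost surely [8], and in ergodic environments [9]. Their environments do not depend on time. The environment here varies in both lattice directions, with no mixing assumption.

### 1.3 New results

Define
$$d_n(p)=\min_{h\text{ a surface}}\ \max_{Q_n}|h-\ell_p|,\qquad \Gamma=\{p\in[0,1]^2:\ d_n(p)=o(n)\text{ almost surely}\}.$$
The set $\Gamma$ is deterministic and contains $(0,0)$ and $(1,1)$. Since $|d_n(p)-d_n(p')|\le n|p-p'|$, it is compact. Using finite nets of $\Gamma$, the same bound gives
$$\bar d_n:=\max_{p\in\Gamma}d_n(p)=o(n)\quad\text{almost surely.}\tag{1.2}$$

**Theorem 1 (step data).** *Assume only* (E). *Then almost surely*
$$\max_{Q_n}|h^{\rm step}-g|=o(n),\qquad\text{where}\quad g(x,y)=\max_{(\sigma,\tau)\in\Gamma}(\tau y-\sigma x).$$

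The periodic case contains the main theorem of [15].

**Theorem 2 (all boundary data at once).** *Assume* (E) *and* (ND). *There is a 1-Lipschitz function $F:[0,2]\to\mathbb R$ such that*
$$\Gamma=\{(\sigma,\tau)\in[0,1]^2:\ \tau-\sigma=F(\sigma+\tau)\}.$$
*For every admissible $\psi$ on $\partial Q$, the problem*
$$u_x+u_y=F(u_y-u_x)\ \text{ in }(0,\infty)^2,\qquad u=\psi\ \text{ on }\partial Q\tag{1.3}$$
*has a unique admissible viscosity solution $U[\psi]$. Almost surely,*
$$\mathcal E_n:=\sup_{h\text{ a surface}}\ \max_{Q_n}\big|h-U[h|_{\partial Q}]\big|=o(n).$$
*Moreover, on a single event of probability one, the following holds for every sequence of surfaces $h_n$. If $h_n(n\,\cdot)/n\to\psi$ locally uniformly on $\partial Q$, then $h_n(n\,\cdot)/n\to U[\psi]$ locally uniformly on $Q$.*

Viscosity solutions have their usual meaning. Whenever $\varphi\in C^1$ and $u-\varphi$ has a local maximum at an interior point, we require $\varphi_x+\varphi_y\le F(\varphi_y-\varphi_x)$ there. At a local minimum we require the reverse inequality. Admissibility forces the slope of $\varphi$ at such points to lie in $[0,1]^2$.

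Theorem 2 answers the question of [15] on general data. The boundary data may even depend on the coins.

**Theorem 3 (rate).** *Suppose the weights are periodic in both coordinates and $b_1b_2<1$ at every vertex. There is a constant $C$, depending only on the weights, such that for all $n\ge2$,*
$$\mathbb P\big(\mathcal E_n>C(n\log n)^{3/4}\big)\le n^{-4}.$$
*In particular, $\mathcal E_n=O((n\log n)^{3/4})$ almost surely.*

We do not claim that the exponent $3/4$ is optimal. For constant weights and step data, the integrable results above are sharper.

Section 6 shows that Theorem 2 can fail when vertices with $b_1=b_2=1$ have arbitrarily small positive density. It also computes $\Gamma$ for a family of inhomogeneous weights, and shows that $F$ can be neither convex nor concave.

### 1.4 Method and credits

The proof has two main ingredients. The first is a minimality argument for ordered pairs of stationary configurations. It produces almost planar surfaces of every density without classifying the invariant measures (Proposition 2.3). The second is an approximate comparison principle that holds for all pairs of surfaces at once (Lemma 3.1).

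Several ideas come from earlier work.

- Averaging to produce invariant measures is used in [6, 7].
- Gaps in the set of stationary densities or correctors are treated, in time-independent media, in [7, 9, 18].
- Approximate height monotonicity for constant weights appears in [3, 4].
- Deriving viscosity solutions from monotonicity follows [10, 19], and Lemma 4.1 adapts the error estimate of Crandall and Lions [12].
- Obtaining rates from concentration is in the spirit of [5, 16].

The proofs use only standard tools, chiefly the multiparameter ergodic theorem, ergodic decomposition, and martingale inequalities.

## 2. Planar surfaces and step data

In this section we assume only (E). The coin field is ergodic, because it is a factor of the product of an ergodic field and an independent i.i.d. field.

### 2.1 Stationary states

Let $X_k$ be the set of tuples $(\omega,\eta^1,\dots,\eta^k)$ such that:

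- each $\eta^i=(N^i(v),E^i(v))_{v\in\mathbb Z^2}$ obeys (1.1), with coins $\omega$, at every vertex of $\mathbb Z^2$;
- $\eta^1\le\dots\le\eta^k$.

This is a compact, translation-invariant set defined by local constraints.

A *$k$-state* is a translation-invariant probability measure on $X_k$ whose $\omega$-marginal is the law of the coins. Its *slopes* are the means $p^i$ of $(N^i(0),E^i(0))$. They satisfy $p^1\le\dots\le p^k$ coordinatewise.

We use two standard facts. Marginals of ergodic measures are ergodic. Also, if an invariant measure has an ergodic marginal, then almost every ergodic component has that same marginal, because ergodic measures are extremal.

Call a point *generic* for an ergodic state $\nu$ if, for every nondegenerate rectangle $B\subset Q$ with rational corners, the empirical measure of its translates by $v\in nB\cap\mathbb Z^2$ converges weakly to $\nu$. By the ergodic theorem, $\nu$-almost every point is generic.

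A *blow-down* of a height function $h$ is a locally uniform subsequential limit $u$ of $h(n\,\cdot)/n$. These rescalings are precompact by Arzelà–Ascoli. Telescoping along rows and columns shows that, along the defining subsequence,
$$\frac1{\#(nB\cap\mathbb Z^2)}\sum_{v\in nB\cap\mathbb Z^2}(N(v),E(v))\ \longrightarrow\ \frac1{\operatorname{area}B}\int_B(-u_x,u_y).\tag{2.1}$$
Here and below, edge variables not determined by $h$ are filled in arbitrarily.

For an ergodic 2-state $\nu$, consider all ergodic 3-states whose $(\omega,\eta^1,\eta^3)$-marginal is $\nu$. Let $K(\nu)$ be the closed convex hull of their middle slopes $p^2$.

**Lemma 2.1.**

(a) *Let $(\omega,\eta)$ be generic for an ergodic 1-state of slope $p$. Then the height function $h$ of $\eta$, with $h(0)=0$, satisfies $\max_{Q_n}|h-\ell_p|=o(n)$. In particular $p\in\Gamma$.*

(b) *Let $(\omega,\eta^-,\eta^+)$ be generic for an ergodic 2-state $\nu$. Let $h$ be a surface for the coins $\omega$ whose edge occupations $\eta$ lie between $\eta^-$ and $\eta^+$. Then every blow-down of $h$ has slope in $K(\nu)$ almost everywhere.*

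*Proof.* (a) By (2.1), every blow-down has mean slope $p$ on every rational rectangle, so it equals $\ell_p$. The event $\{d_n(p)=o(n)\}$ therefore has full measure under the state. It depends only on $\omega$, so $p\in\Gamma$.

(b) Fix $B$. Along the subsequence defining the blow-down, take a weak limit point $\mu$ of the empirical measures of $(\omega,\eta^-,\eta,\eta^+)$ over $nB$. It is translation invariant. It is supported on $X_3$, because the local constraints fail at only $O(n)$ sites of $nB$. Its $(\omega,\eta^1,\eta^3)$-marginal is $\nu$, by genericity.

Ergodic decomposition now puts the middle slope of $\mu$ in $K(\nu)$. By (2.1), this is the mean slope of the blow-down over $B$. Lebesgue's differentiation theorem finishes the proof. ∎

Let $\nu_0$ be the ergodic 2-state in which the lower configuration is empty and the upper one is full. By part (a),
$$K(\nu_0)\subset\operatorname{conv}\Gamma.\tag{2.2}$$

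### 2.2 Proof of Theorem 1

**Lemma 2.2.** *Every surface satisfies $h-h(0)\le h^{\rm step}$.*

*Proof.* Fix a lattice point $z=(x,y)$, and count the lines entering and leaving $[0,x]\times[0,y]$. Then
$$h(z)-h(0)=\#\{\text{east exits}\}-\#\{\text{south entries}\}=\#\{\text{west entries}\}-\#\{\text{north exits}\}.$$
First fill all west entries. By attractiveness and the first expression, $h(z)-h(0)$ does not decrease. Then remove all south entries. By attractiveness and the second expression, it again does not decrease. The result is step data. Interpolation extends the inequality to all $z$. ∎

For $p\in\Gamma$, apply Lemma 2.2 to a surface attaining $d_n(p)$. This gives $h^{\rm step}\ge\ell_p-2\bar d_n$ on $Q_n$. By (1.2), almost surely every blow-down $u$ of $h^{\rm step}$ satisfies $u\ge g$.

Conversely, Lemma 2.1(b) and (2.2) show that the slope of $u$ lies in $\operatorname{conv}\Gamma$ almost everywhere. Hence, for each fixed $z\in Q$, we have $z\cdot\nabla u\le g(z)$ almost everywhere. Integrating along lines gives $u(w+z)-u(w)\le g(z)$ for almost every $w\in Q$, and so for every $w$ by continuity. Taking $w=0$ gives $u\le g$.

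Thus $g$ is the only blow-down, which proves Theorem 1. ∎

### 2.3 Planes of every density

**Proposition 2.3.** *For every $r\in[0,2]$ there is $p\in\Gamma$ with $|p|=r$.*

*Proof.* Call an ergodic 2-state with slopes $p^-\le p^+$ a *bracket* if $|p^-|\le r\le|p^+|$. Its *width* is $|p^+|-|p^-|$. The state $\nu_0$ is a bracket. Let $w_*$ be the infimum of all widths. Fix $\varepsilon>0$ and a bracket $\nu$, with slopes $p^\pm$, of width less than $w_*+\varepsilon$.

*Step 1: intermediate ergodic slopes are close to an endpoint.* Let $q$ be the middle slope of an ergodic 3-state whose $(\omega,\eta^1,\eta^3)$-marginal is $\nu$. If $|q|\le r$, its middle and upper configurations form a bracket. Hence $|p^+|-|q|\ge w_*$, and
$$|q-p^-|=|q|-|p^-|<\varepsilon .$$
If $|q|\ge r$, the lower and middle configurations form a bracket, and likewise $|p^+-q|<\varepsilon$.

The linear function $\ell_{p^+}-\ell_{p^-}$ is nonpositive at $(1,0)$ and nonnegative at $(0,1)$. So there is $\xi\in Q$ with $|\xi|=1$ and $\ell_{p^-}(\xi)=\ell_{p^+}(\xi)=:c$. Each $q$ as above satisfies $|\ell_q(\xi)-c|\le\varepsilon$. Passing to the closed convex hull gives
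$$|\ell_q(\xi)-c|\le\varepsilon\qquad\text{for all }q\in K(\nu).\tag{2.3}$$

*Step 2: an intermediate surface.* Choose $\theta\in[0,1]$ so that $p=(1-\theta)p^-+\theta p^+$ has $|p|=r$. Take a $\nu$-generic point $(\omega,\eta^-,\eta^+)$, with height functions $h^\pm$ vanishing at $0$. Let $h$ be the surface with boundary values
$$h^-+\lfloor\theta(h^+-h^-)\rfloor .$$
The function $h^+-h^-$ is a height function with edge occupations $\eta^+-\eta^-$. So the floor term has edge occupations in $\{0,1\}$, and these vanish wherever $\eta^+=\eta^-$. The boundary values are therefore admissible, with edge occupations between $\eta^-$ and $\eta^+$. By attractiveness, this ordering holds throughout $Q$.

*Step 3: this surface is almost planar.* Let $u$ be a blow-down of $h$. By Lemma 2.1(a), $u=\ell_p$ on $\partial Q$. Since $\ell_p(\xi)=c$, Lemma 2.1(b) and (2.3) give
$$|\xi\cdot\nabla(u-\ell_p)|\le\varepsilon\quad\text{almost everywhere.}$$
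The ray from $z$ in direction $-\xi$ reaches $\partial Q$ in time at most $|z|$. Integrating along almost every such ray and using continuity, we get $|u(z)-\ell_p(z)|\le\varepsilon|z|$ on $Q$.

Hence $\limsup_n d_n(p)/n\le2\varepsilon$. This event depends only on $\omega$, so it holds almost surely. Finally, let $\varepsilon\to0$ along a sequence for which the deterministic points $p=p_\varepsilon$ converge. Since $d_n/n$ is 1-Lipschitz, the limit belongs to $\Gamma$. ∎

## 3. An approximate comparison principle

The basic coupling does not preserve the order of height functions. We now bound the extent to which it fails.

Let $h,h'$ be surfaces on a lattice rectangle $R$, and put $D=h-h'$. We *sweep* $R$ as follows. Start with the down-right lattice path $\partial R$, and process the other lattice points in order of increasing $x+y$, breaking ties in a fixed way. Processing $v=(x,y)$ replaces $(x-1,y-1)$ by $v$ on the path. The endpoints of the path never move.

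At $v$, write
$$a_1=D(x-1,y),\quad a_2=D(x,y-1),\quad c=D(x-1,y-1),\quad c'=D(x,y).$$
The differences of the two inputs are $a_1-c$ and $c-a_2$. The differences of the two outputs are $a_1-c'$ and $c'-a_2$.

If the inputs of $h$ and $h'$ are ordered, so are the outputs. Then both $c$ and $c'$ lie between $a_1$ and $a_2$.

Otherwise the inputs are $(1,0)$ and $(0,1)$ in some order, and we call $v$ a *collision*. Then $a_1=a_2=:a$ and $c=a\pm1$, and (1.1) gives
$$c'-a=(1-\chi_1-\chi_2)(c-a).$$
There are three outcomes:

- If $\chi_1=\chi_2=0$, then $c'=c$.
- If $\chi_1\ne\chi_2$, then $c'=a$. We call this an *annihilation*.
- If $\chi_1=\chi_2=1$, then $c'=2a-c$. We call this a *crossing*.

For a nondecreasing function $\phi$ on $\mathbb Z$, let $\Phi$ be the total variation of $\phi(D)$ along the current path. Only annihilations and crossings change $\Phi$. An annihilation lowers it by $2|\phi(c)-\phi(a)|$. A crossing changes it by
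$$\pm2\big(\phi(a+1)-2\phi(a)+\phi(a-1)\big),\tag{3.1}$$
with the plus sign when $c=a-1$.

Fix $\delta\in(0,1]$. Call a vertex *good* if $b_1b_2\le1-\delta$, and *bad* otherwise. Given the weights, a collision is a crossing with probability $\pi_c=b_1b_2$, and an annihilation with probability $\pi_a=b_1+b_2-2b_1b_2$. At a good vertex, putting $s=\sqrt{b_1b_2}$, we have
$$\pi_a\ge2s(1-s)\ge s^2(1-s^2)\ge\delta\,\pi_c.\tag{3.2}$$

**Lemma 3.1.** *Fix deterministic weights and a lattice rectangle $R$ with sides of length at most $n$.*

(a) *If a pair of surfaces has $X$ crossings in $R$, then $\max_RD\le\max_{\partial R}D+\sqrt{2X}$.*

(b) *With probability at least $1-2^{-n}$, every pair of surfaces on $R$ has at most $12n/\delta$ crossings at good vertices.*

(c) *Suppose all vertices are good. Prescribe deterministic admissible heights for $h,h'$ on a path $\gamma$ of the sweep, and continue both with the same coins. For each integer $k\ge1$, the probability that $D$ reaches $\max_\gamma D+k$ later in the sweep is at most $n(1+\delta)^{-k}$.*

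*Proof.* (a) Let $M=\max_{\partial R}D$ and $\phi(d)=((d-M)^+)^2$. Initially $\Phi=0$, and by (3.1) each crossing adds at most $4$. The function $\phi(D)$ vanishes at both endpoints of the path. So when the path passes through a maximum point of $D$, we have $2\phi(\max_RD)\le\Phi\le4X$.

(b) Fix two deterministic boundary data, and take $\phi(d)=d$. Initially $\Phi\le2n$. Annihilations lower $\Phi$ by $2$, and crossings do not change it. So there are at most $n$ annihilations.

Let $A$ be the running number of annihilations, and $G$ the running number of crossings at good vertices. Whether a vertex is a collision is determined by earlier coins. At a good collision, the quantity
$$Z=(1+\delta/2)^G\,2^{-A}$$
is multiplied by a factor of conditional mean $1+\delta\pi_c/2-\pi_a/2\le1$. Elsewhere $Z$ cannot increase. Hence $\mathbb EZ\le1$ at the end of the sweep. Since $(1+\delta/2)^{2/\delta}\ge2$, Markov's inequality gives
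$$\mathbb P(G\ge12n/\delta)\le2^n\,2^{-6n}.$$
Adding constants to $h$ and $h'$ does not affect crossings. Up to such constants there are at most $2^{4n}$ pairs of boundary data. A union bound proves (b).

(c) Take $\phi(d)=(1+\delta)^d$. Put $w_d=\phi(d)-\phi(d-1)$ and $M=\max_\gamma D$. At a collision with $c=a+1$, $\Phi$ cannot increase. At a collision with $c=a-1$, its mean change is $2w_a(\delta\pi_c-\pi_a)\le0$.

So $\Phi$ is a nonnegative supermartingale, initially at most $2nw_M$. If $D$ reaches $M+k$, then $\Phi$ reaches at least $2w_{M+k}=2(1+\delta)^kw_M$. The maximal inequality gives the claim. ∎

**Corollary 3.2.** *Assume* (E) *and* (ND). *Almost surely there is a sequence $\kappa_n=o(n)$ such that, for all surfaces $h,h'$ and all rectangles $R\subset Q_n$,*
$$\max_R(h-h')\le\max_{\partial R}(h-h')+\kappa_n.$$

*Proof.* Let $X_n^*$ be the largest number of crossings in $Q_n$ over all pairs of surfaces. Apply Lemma 3.1(b) and Borel–Cantelli conditionally on the weights, and count bad vertices with the ergodic theorem. This gives
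$$\limsup_n X_n^*/n^2\le\mathbb P\big(b_1(0)b_2(0)>1-\delta\big)\quad\text{almost surely.}$$
Let $\delta\to0$ along a sequence. By (ND), $X_n^*=o(n^2)$.

Lemma 3.1(a) now gives the claim for lattice rectangles, with error $\sqrt{2X_n^*}$. Rounding a general rectangle outward to a lattice rectangle adds at most $2$ to the error. ∎

## 4. Proof of Theorem 2

Assume (E) and (ND).

### 4.1 The effective curve

Suppose that $p,p'\in\Gamma$ are not comparable coordinatewise. After exchanging them if necessary, $\ell_p-\ell_{p'}=Ax+By$ with $A,B>0$. The value of this function at $(n,n)$ exceeds its maximum on $\partial Q_n$ by $n\min(A,B)$. By (1.2), this contradicts Corollary 3.2 for surfaces attaining $d_n(p)$ and $d_n(p')$.

So $\Gamma$ is totally ordered. With Proposition 2.3, it follows that for each $r\in[0,2]$ there is exactly one point $p(r)=(\sigma(r),\tau(r))\in\Gamma$ with $|p(r)|=r$. Both coordinates are nondecreasing in $r$, so
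$$|p(r)-p(r')|=|r-r'|.$$
Thus $F(r)=\tau(r)-\sigma(r)$ is 1-Lipschitz, and it describes $\Gamma$ as claimed.

Write $t(x,y)=x+y$. If $q\in\mathbb R^2$ and $(-q_1,q_2)\in[0,1]^2$, then for all $k\in\mathbb R^2$,
$$q\cdot k=\ell_p(k)+\mu\,t(k),\quad\text{where } p=p(q_2-q_1),\quad 2\mu=q_1+q_2-F(q_2-q_1).\tag{4.1}$$

### 4.2 Two deterministic lemmas

Let $B_m=[-m,0]^2$, and note that $t\le-m$ on $\partial B_m$. For real $0<m\le n$ and $e\ge0$, call an admissible function $u$ *$(m,e)$-consistent on $Q_n$* if
$$\min_{z+\partial B_m}(u-\ell_p)-e\ \le\ (u-\ell_p)(z)\ \le\ \max_{z+\partial B_m}(u-\ell_p)+e$$
for all $p\in\Gamma$ and all $z\in[m,n]^2$.

**Lemma 4.1.** *If $u$ and $v$ are $(m,e)$-consistent on $Q_n$ and agree on $\partial Q_n$, then*
$$\max_{Q_n}|u-v|\le12\sqrt{nm}+6ne/m.$$

*Proof.* Put $L=\sqrt{nm}$ and $\lambda=m/L+e/m$. Let $(z,w)$ maximize
$$\Psi(z,w)=u(z)-v(w)-\frac{\|z-w\|^2}{2L}-3\lambda\,t(z)$$
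over $Q_n\times Q_n$. From $\Psi(z,w)\ge\Psi(z,z)$ we get $\|z-w\|^2/(2L)\le|z-w|$. Hence $|z-w|\le4L$.

Suppose that both $z$ and $w$ lie in $[m,n]^2$, and put $q=(z-w)/L$. For $k\in B_m$, maximality gives
$$u(z+k)-u(z)\le q\cdot k+3\lambda t(k)+\frac{\|k\|^2}{2L},\qquad v(w+k)-v(w)\ge q\cdot k-\frac{\|k\|^2}{2L}.\tag{4.2}$$
Take $k=(-s,0)$ and $k=(0,-s)$, let $s\downarrow0$, and use admissibility. The first inequality gives $q_1\le0$ and $q_2\le1$. The second gives $q_1\ge-1$ and $q_2\ge0$. So (4.1) applies; let $p$ and $\mu$ be as there.

By consistency of $u$ and (4.2), some $k\in\partial B_m$ satisfies
$$0\le u(z+k)-u(z)-\ell_p(k)+e\le(\mu+3\lambda)\,t(k)+m\lambda .$$
Since $t(k)\le-m$, this forces $\mu+3\lambda\le\lambda$. Likewise, some $k'\in\partial B_m$ satisfies
$$0\ge v(w+k')-v(w)-\ell_p(k')-e\ge\mu\,t(k')-m\lambda ,$$
which forces $\mu\ge-\lambda$. These two bounds contradict $\lambda>0$.

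Hence $z$ or $w$ is within distance $m$ of $\partial Q_n$, and so $u(z)-v(w)\le2m+4L$. For any $z'\in Q_n$,
$$u(z')-v(z')\le\Psi(z,w)+6n\lambda\le2m+4L+6n\lambda\le12\sqrt{nm}+6ne/m.$$
Exchanging $u$ and $v$ completes the proof. ∎

Call an admissible function on $Q$ *exact* if it is $(m,0)$-consistent on $Q_n$ for all $0<m\le n$.

**Lemma 4.2.** *Exact functions are viscosity solutions of the equation in* (1.3). *Two admissible viscosity solutions that agree on $\partial Q$ are equal.*

*Proof.* Let $u$ be exact, and let $u-\varphi$ have a local maximum at an interior point $z$. Apply (4.1) to $q=\nabla\varphi(z)$. For each small $m$, some $k\in\partial B_m$ satisfies
$$0\le u(z+k)-u(z)-\ell_p(k)\le\mu\,t(k)+o(m).$$
Since $t(k)\le-m$, we get $\mu\le0$, which is the required inequality. Local minima are handled symmetrically.

For uniqueness, let $u,v$ be two such solutions and suppose $u(z_0)>v(z_0)$. Choose $T>t(z_0)$ and $\varepsilon>0$ so that
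$$a:=u(z_0)-v(z_0)-\frac{\varepsilon}{T-t(z_0)}>0 .$$
Fix $0<L<a/4$, and maximize
$$u(z)-v(w)-\frac{\|z-w\|^2}{2L}-\frac{\varepsilon}{T-t(z)}$$
over $z,w\in Q$ with $t(z)<T$. The maximum is attained and is at least $a$. As before, $|z-w|\le4L$.

Neither point lies on $\partial Q$, since otherwise $u(z)-v(w)\le4L<a$. With $q=(z-w)/L$, the two viscosity inequalities give
$$q_1+q_2+\frac{2\varepsilon}{(T-t(z))^2}\le F(q_2-q_1)\le q_1+q_2,$$
a contradiction. ∎

### 4.3 Conclusion

Fix a realization for which (1.2) and Corollary 3.2 hold, and put $\zeta_n=\kappa_n+2\bar d_n=o(n)$. Compare an arbitrary surface, in both directions, with a surface attaining $d_n(p)$. This shows that
$$\text{every surface is }(m,\zeta_n)\text{-consistent on }Q_n\text{ for all }0<m\le n.\tag{4.3}$$

Let $h_j$ be surfaces whose rescaled boundary data converge to $\psi$. Such surfaces exist for every admissible $\psi$: take the boundary values $\lfloor j\psi(\cdot/j)\rfloor$. By (4.3), $h_j(j\,\cdot)/j$ is $(m,\zeta_{jn}/j)$-consistent on $Q_n$. So every subsequential limit is exact and equals $\psi$ on $\partial Q$.

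Lemma 4.2 now shows that $U[\psi]$ exists, is unique, and is exact. It also shows that $h_j(j\,\cdot)/j\to U[\psi]$.

Finally, apply Lemma 4.1 to $h$ and $U[h|_{\partial Q}]$ with $m=\varepsilon n$. This gives
$$\mathcal E_n\le12\sqrt\varepsilon\,n+6\zeta_n/\varepsilon .$$
Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

We start with a concentration bound that does not need periodicity.

**Lemma 5.1.** *Take deterministic weights with $b_1b_2\le1-\delta$ everywhere, and a surface $h$ with deterministic boundary data. There is $c=c(\delta)>0$ such that, for $m\ge2$, every lattice point $z\in Q_m$, and every $s>0$,*
$$\mathbb P\big(|h(z)-\mathbb Eh(z)|\ge s\big)\le2\exp\Big(-\frac{c\,s^2}{m\log^2m}\Big).$$

*Proof.* Reveal the coins of $Q_m$ one antidiagonal at a time. Let $h'$ be obtained by resampling the coins on one antidiagonal. Heights on earlier antidiagonals are unchanged, and heights on that antidiagonal change by at most $1$.

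Condition on all old and resampled coins up to and including this antidiagonal. Apply Lemma 3.1(c), to both $h-h'$ and $h'-h$, from the path reached at that stage. The conditional mean of $|h(z)-h'(z)|$ is then at most
$$1+\sum_{k\ge1}\min\{1,\,2m(1+\delta)^{-k}\}\le C(\delta)\log m .$$
So the Doob martingale of $h(z)$ has at most $2m$ increments, each bounded by $C(\delta)\log m$. The Azuma–Hoeffding inequality gives the claim. ∎

Now let the weights have periods $I$ and $J$, and choose $\delta$ so that every vertex is good. Constants below depend only on $I,J,\delta$.

For $p\in\Gamma$, let $h^p$ be the surface with boundary values $\lfloor\ell_p\rfloor$, and set
$$\Delta_m(p)=\mathbb E\,(h^p-\ell_p)(m,m).$$
The Lipschitz property gives
$$|h^p-\ell_p|(x,y)\le1+\min(x,y).\tag{5.1}$$
The plane $\ell_p$ solves the equation in (1.3) classically. So Theorem 2 and bounded convergence give
$$\Delta_m(p)/m\to0.\tag{5.2}$$

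**Lemma 5.2.** *There are constants $C_1$ and $m_0$ such that the following holds with $e_m=C_1\sqrt m\,(\log m)^{3/2}$. For each integer $m\ge m_0$ and each $p\in\Gamma$, with probability at least $1-m^{-10}$,*
$$\min_{z+\partial B_m}(h-\ell_p)-e_m\le(h-\ell_p)(z)-\Delta_m(p)\le\max_{z+\partial B_m}(h-\ell_p)+e_m\tag{5.3}$$
*for all surfaces $h$ and all $z\in[m,m^2]^2$.*

*Proof.* Consider the squares $R=k+Q_m\subset Q_{m^2}$ with $k\in I\mathbb Z\times J\mathbb Z$. There are at most $m^4$ of them. For such a square, let $z=k+(m,m)$, and let $h^R$ be the surface on $R$ with boundary values $\lfloor\ell_p(\cdot-k)\rfloor$.

Put $G=h^R-\ell_p(\cdot-k)$. Then $|G|\le1$ on $\partial R$. By periodicity, $G(z)$ has the law of $(h^p-\ell_p)(m,m)$.

By Lemma 5.1 and Lemma 3.1(a),(b), outside an event of probability at most $m^4(m^{-15}+2^{-m})\le m^{-10}$, the following hold for every such $R$:

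- $|G(z)-\Delta_m(p)|\le C\sqrt m\,(\log m)^{3/2}$;
- for every surface $h$, the value $(h-h^R)(z)$ lies within $\sqrt{24m/\delta}$ of the interval $[\min_{\partial R}(h-h^R),\ \max_{\partial R}(h-h^R)]$.

Since $h-\ell_p=(h-h^R)+G-\ell_p(k)$, this proves (5.3) at these corners $z$. Every other square $z+B_m\subset Q_{m^2}$ is a translate of one of these squares by a vector of norm at most $I+J$. As $h-\ell_p$ is 1-Lipschitz, this adds at most $2(I+J)$ to the error. ∎

**Lemma 5.3.** *For $m\ge m_0$ and $p\in\Gamma$, we have $|\Delta_m(p)|\le Ce_m$.*

*Proof.* Write $\Delta_m=\Delta_m(p)$ and $Y=h^p-\ell_p$. Suppose first that $\Delta_m>e_m$, and work on the event of Lemma 5.2.

Start from $z_0=(m^2,m^2)$. As long as $z_i\in[m,m^2]^2$, use (5.3) to choose $z_{i+1}\in z_i+\partial B_m$ with
$$Y(z_i)\ge Y(z_{i+1})+\Delta_m-e_m.$$
Each step lowers each coordinate by at most $m$, and lowers their sum by at least $m$. So the process stops, after at least $m$ steps, at a point within distance $m$ of $\partial Q$. By (5.1),
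$$Y(z_0)\ge m(\Delta_m-e_m)-m-1.$$
By (5.1) again, the right side exceeds the left by at most $2m^2+1$ on the exceptional event. Taking expectations gives
$$\Delta_{m^2}\ge m(\Delta_m-e_m)-m-2.$$

The case $\Delta_m<-e_m$ is symmetric. In both cases, and trivially when $|\Delta_m|\le e_m$,
$$\frac{|\Delta_m|}{m}\le\frac{|\Delta_{m^2}|}{m^2}+\frac{e_m+2}{m}.$$
Iterate this along $m_i=m^{2^i}$ and use (5.2). We obtain
$$\frac{|\Delta_m|}{m}\le\sum_{i\ge0}\frac{e_{m^{2^i}}+2}{m^{2^i}}\le C\,\frac{e_m}{m}.\qquad∎$$

To prove Theorem 3, let $n$ be large and take
$$m=\lceil\sqrt n\,(\log n)^{3/2}\rceil,$$
so that $m\le n\le m^2$. Apply Lemmas 5.2 and 5.3 to the $2m+1$ slopes $p(i/m)$, $0\le i\le2m$. Every $p\in\Gamma$ is within $1/m$ of one of them, and the corresponding planes differ by at most $1$ on $B_m$.

Hence, with probability at least $1-3m^{-9}\ge1-n^{-4}$, every surface is $(m,Ce_m)$-consistent on $Q_n$. The functions $U[\psi]$ are exact, so Lemma 4.1 gives
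$$\mathcal E_n\le12\sqrt{nm}+C\,\frac{n(\log m)^{3/2}}{\sqrt m}\le C'(n\log n)^{3/4}.$$
Since $\mathcal E_n\le n$ always, enlarging the constant covers small $n$. The almost sure bound follows from Borel–Cantelli. ∎

## 6. Examples

### 6.1 Hypothesis (ND) cannot be dropped

Fix $J\ge2$. Put $b_1=b_2=1$ on the rows $y\equiv0\pmod J$, and $b_1=b_2=0$ on all other rows. Let no lines enter from the south, and compare two choices of west boundary data.

If lines enter exactly on the rows $y\equiv0\pmod J$, they go straight. So $h(n,n)=\lfloor n/J\rfloor$.

Suppose instead that lines enter exactly on the rows $y\equiv1\pmod J$. They cross the special rows vertically and turn at every other vertex they visit; when two lines meet, we regard both as turning. Each line turns north on entering, and never makes two consecutive steps east. So $E(x,y)=0$ for $1\le y\le x$, and $h(n,n)=0$.

Both boundary data rescale to $\psi(x,0)=0$, $\psi(0,y)=y/J$. Thus the macroscopic boundary data do not determine the limit shape, although the vertices with $b_1=b_2=1$ have density only $1/J$.

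### 6.2 Explicit and nonconvex effective equations

**Proposition 6.1.** *Assume* (E) *and $b_1,b_2<1$. Suppose that*
$$\frac{1-b_1(x,y)}{1-b_2(x,y)}=\alpha_x\beta_y,$$
*where $(\alpha_x)$ and $(\beta_y)$ are positive stationary ergodic sequences determined by the weights. Then $\Gamma$ consists of $(0,0)$, $(1,1)$, and the points*
$$p_\lambda=\Big(\mathbb E\frac{\lambda}{\lambda+\alpha_0},\ \mathbb E\frac{\lambda\beta_0}{1+\lambda\beta_0}\Big),\qquad0<\lambda<\infty .$$

*Proof.* We use the product-measure computation known for constant weights [1, Lemma A.2]. Condition on the weights. Let lines enter independently of each other and of the coins, with probability $\sigma_x=\lambda/(\lambda+\alpha_x)$ in column $x$ and $\tau_y=\lambda\beta_y/(1+\lambda\beta_y)$ in row $y$. At the vertex $(x,y)$,
$$(1-b_1)\,\sigma_x(1-\tau_y)=(1-b_2)\,\tau_y(1-\sigma_x).$$
By (1.1), independent inputs $(S,W)$ with means $(\sigma_x,\tau_y)$ therefore give independent outputs $(N,E)$ with the same means. By induction along a sweep, $N(1,y),\dots,N(x,y)$ are independent with means $\sigma_1,\dots,\sigma_x$.

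Normalize $h(0)=0$, so that
$$h(x,y)=\sum_{j=1}^yE(0,j)-\sum_{i=1}^xN(i,y).$$
Apply Hoeffding's inequality to each sum, followed by Borel–Cantelli and Birkhoff's theorem. This gives $\max_{Q_n}|h-\ell_{p_\lambda}|=o(n)$ almost surely, so $p_\lambda\in\Gamma$.

As $\lambda$ varies, $|p_\lambda|$ takes every value in $(0,2)$. By Section 4.1, $\Gamma$ has no other points. ∎

The proposition covers all periodic or ergodic weights in $[0,1)$ that depend on only one coordinate. For constant weights it gives $\tau=\kappa\sigma/(1+(\kappa-1)\sigma)$ with $\kappa=(1-b_1)/(1-b_2)$, in agreement with [2].

Finally, take $\beta\equiv1$, and let $\alpha_x$ alternate between $a$ and $1/a$, where $a\ne1$. Then $\Gamma$ is the curve
$$\sigma=\frac12\Big(\frac{\lambda}{\lambda+a}+\frac{a\lambda}{a\lambda+1}\Big),\qquad\tau=\frac{\lambda}{1+\lambda}.$$
At $\lambda=1$ we have $\sigma=\tau=\tfrac12$, so $F(0)=F(1)=F(2)=0$. For small $\lambda>0$ we have $\sigma>\tau$, so $F\not\equiv0$. Hence $F$ is neither convex nor concave, already for weights of period two.
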